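\documentclass[11pt, letterpaper, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bas}{C^{\infty}_{bas}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Reduced Poisson algebras without deformation quantization}
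\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The basic functions on a coisotropic submanifold form a Poisson algebra, which
is known to have a deformation quantization when the first and second
cohomology of the conormal Lie algebroid vanish. We prove that in general it
has none, as Cattaneo and Felder expected. This happens already for smooth
strictly convex hypersurfaces in $\RR^{2n}$, $n\ge 6$, arbitrarily close to the
round sphere. The obstruction appears at order $\hbar^2$, and no locality or
continuity is assumed of the deformed product. More generally, for a compact
coisotropic submanifold of a symplectic manifold which fibers over a reduced
space of dimension at least ten, quantizability survives all small coisotropic
deformations if and only if the first cohomology vanishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

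Deformation quantizations are known to exist for two large classes of Poisson
algebras of geometric origin. The first consists of the algebras of smooth
functions on Poisson manifolds, by Kontsevich's theorem \cite{K1}. The second
comes from reduction. If $C$ is a coisotropic submanifold of a Poisson manifold,
the functions on $C$ that are constant along the characteristic leaves form a
Poisson algebra $\bas(C)$, whether or not the leaf space is smooth. In physical
terms these are the observables of a system with first class constraints.
Cattaneo and Felder \cite[Cor.~3.3]{CF2} quantized $\bas(C)$ assuming that the
cohomology groups $H^1$ and $H^2$ of the Lie algebroid $N^*C$ vanish (see also
\cite{CF1}). Cattaneo and Zambon used coisotropic embeddings to carry this result
over to pre-Poisson submanifolds and Dirac manifolds
\cite[Thms.~6.2 and 8.5]{CZ}, and Ait Mohamed and Mayrand recently extended it to
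$1$-shifted coisotropics \cite{AM}, always under the same two assumptions.

These assumptions are restrictive. For a hypersurface in a symplectic manifold,
one closed characteristic is enough to make $H^1$ non-zero (see e.g.\ \cite{ES}).
So the question behind these works is:
\begin{quote}
Does the Poisson algebra $\bas(C)$ admit a deformation quantization for
\emph{every} coisotropic submanifold $C$?
\end{quote}
It is raised in the introduction and in section 3.2 of \cite{CF2}, where a
negative answer is expected. As far as we know, no example has been given. The
anomalies of \cite{CF2} obstruct one particular construction. Likewise
Bordemann's obstructions \cite{Bo} and Willwacher's counterexample \cite{Wi}
concern modules over a star product on the ambient manifold. None of these
excludes a star product on $\bas(C)$ obtained in some other way. Mathieu
\cite{Ma} found Poisson algebras with no quantization at all, but his examples
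have nilpotent elements and so are not algebras of functions.

We show that the answer is negative, even for a single constraint in flat phase
space.

\begin{thm}\label{sphere}
For every $n\ge 6$ there are smooth, compact, strictly convex hypersurfaces
$C\subset \RR^{2n}$, arbitrarily $C^\infty$-close to the unit sphere, such that
$\bas(C)$ has no deformation quantization, not even modulo $\hbar^3$.
\end{thm}

Here $\bas(C)$ is simply the algebra of smooth first integrals of a Hamiltonian
flow on a compact energy level. The statement is about this abstract Poisson
algebra. The deformed product need not be local, continuous, or related to a
star product on $\RR^{2n}$, and its first order term may have an arbitrary
symmetric part. Since $fg+\frac{\hbar}{2}\{f,g\}$ is always associative modulo
$\hbar^2$, the failure occurs at the earliest possible order. A hypersurface has
$H^2=0$, so the assumption $H^1=0$ cannot be removed from any of the theorems
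quoted above. The next result shows that it is exactly the right condition near
a submanifold with smooth reduced space.

\begin{thm}\label{main}
Let $C$ be a compact connected coisotropic submanifold of a symplectic manifold
$P$. Suppose that the characteristic leaves are the fibers of a bundle
$C\to M$ with fiber $\Lambda$, and that $\dim M\ge 10$.
\begin{itemize}
\item[a)] If $H^1(\Lambda,\RR)=0$, then $\bas(C')$ has a deformation quantization
for every coisotropic submanifold $C'$ sufficiently $C^\infty$-close to $C$.
\item[b)] If $H^1(\Lambda,\RR)\neq0$, there is a smooth family of coisotropic
submanifolds $C_\lambda\subset P$, $|\lambda|<\epsilon$, with $C_0=C$, such that for
$\lambda\neq 0$ the algebra $\bas(C_\lambda)$ has no deformation quantization,
not even modulo $\hbar^3$.
\end{itemize}
\end{thm}

In this situation $H^1(\Lambda,\RR)=0$ is equivalent to $H^1(N^*C)=0$. Part a) is a
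quick consequence of the stability theorem of Langevin and Rosenberg \cite{LR}.
The new statement is b), which we deduce from the following local result.

\begin{thm}\label{ham}
Let $M$ be a symplectic manifold of dimension at least $10$ and $U\subset M$ a
non-empty open set. There is a real function $\cH\in C^\infty_c(U)$, with
Hamiltonian flow $\phi^\lambda$, such that none of the Poisson algebras
$$\{f\in C^\infty(M): \{f,\cH\}=0\},\qquad
\{f\in C^\infty(M): f\circ\phi^\lambda=f\}\quad(\lambda\neq0)$$
has a deformation quantization modulo $\hbar^3$.
\end{thm}

The first part of the paper (sections \ref{class} and \ref{cone}) is algebraic.
In section \ref{class} we find a finite simplicial complex $K$ carrying a flat
bundle of formal symplectic discs with a non-zero characteristic class $\kappa$
of degree two. Over a smooth base such a class obstructs nothing, because there
are partitions of unity. In section \ref{cone} we therefore spread the bundle
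over the cone on $K$, and consider functions with poles of finite order along
its faces. These functions remember the cohomology of $K$, and $\kappa$ prevents
their quantization.

The second part (sections \ref{formal} and \ref{dyn}) realizes these functions
by first integrals. The main device is a function on the plane whose zero set is
regular in one place and flat in another. The regular part fixes the smooth
structure on each cell of the cone, while the flat part lets us glue the cells
together. Theorems \ref{sphere} and \ref{main} are proved in section \ref{coiso}.

Several ingredients have well-known ancestors. The class $\kappa$ is a group
version of the cocycle behind the work of Groenewold \cite{Gr} and Vey \cite{Ve}.
That classes of degree two interfere with quantization by sheaves of algebras is
familiar from complex and algebraic geometry \cite{NT,K2,BK}. Lemma \ref{cech} is
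a smooth version of Hochster's computation for Stanley--Reisner rings
\cite[\S5.3]{BH}.

We do not know whether $H^1=0$ alone implies quantizability for general $C$,
whether compact real analytic examples exist, or what the smallest possible
dimension is.\\

\textbf{Conventions:} Algebras of functions consist of complex valued functions.
This is no loss, since a real deformation can be complexified. Hamiltonians
generating flows are real. We write symplectic forms as $\sum dq\wedge dp$, and
the Hamiltonian vector field of $h$ satisfies $i_X\omega=dh$. Throughout,
$V=\RR^{2m}$ is a symplectic vector space with $m\ge1$, $\pi^{ij}$ is its
Poisson tensor, and $\BB_r\subset V$ is the closed ball of radius $r$.

\section{Basic definitions}\label{def}

A \emph{deformation quantization} of a Poisson algebra $A$ is an associative
$\CC[[\hbar]]$-bilinear product on $A[[\hbar]]$ with $f\star g= fg+O(\hbar)$ and
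$f\star g-g\star f=\hbar\{f,g\}+O(\hbar^2)$. We only need its reduction modulo
$\hbar^3$.

\begin{defi}
A \emph{$2$-quantization} of $A$ is an associative $\CC[\hbar]/\hbar^3$-algebra
$\cA$, free as a module, with an identification of algebras $\cA/\hbar\cA=A$,
written $a\mapsto \bar a$, such that $[a,b]\equiv\hbar\{\bar a,\bar b\}$ modulo
$\hbar^2$.
\end{defi}

If $A$ is unital then so is $\cA$. Recall that a $\CC[\hbar]/\hbar^3$-module is
free iff every element killed by $\hbar^2$ is divisible by $\hbar$. The
symmetrized product $a\circ b=\frac12(ab+ba)$ of a $2$-quantization satisfies
\begin{equation}\label{jordan}
(a\circ b)\circ c-a\circ(b\circ c)=\tfrac14[b,[a,c]]
=\tfrac{\hbar^2}{4}\{\bar b,\{\bar a,\bar c\}\}.
\end{equation}

Since we assume no locality, we can only transport a quantization by purely
algebraic operations. We use three of them. The second is standard, see e.g.\
\cite{Ka}.

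\begin{lemma}\label{ops}
Let $\cA$ be a $2$-quantization of $A$.
\begin{itemize}
\item[a)] If $t\in A$ is not a zero divisor, then $\hat A=\varprojlim A/t^nA$ has a
$2$-quantization.
\item[b)] If $S\subset A$ is multiplicatively closed, its preimage in $\cA$ is an
Ore set, and the ring of fractions $S^{-1}\cA$ is a $2$-quantization of
$S^{-1}A$.
\item[c)] Let $b\in A$ and $\fk=\ker(A\to A[b^{-1}])$. If $\fk=\fk^2$, the image of
$\cA$ in $\cA[b^{-1}]$ is a $2$-quantization of $A/\fk$.
\end{itemize}
\end{lemma}
\begin{proof}
Every $s\in\cA$ satisfies $\mathrm{ad}_s^3=0$. Hence
$\cA s^{n+2}\subset s^n\cA$, and $sa=0$ implies $as^3=0$. The same holds with left
and right exchanged.

a) Let $s$ lift $t$. By the above, $\varprojlim \cA/s^n\cA$ is an algebra. Left
multiplication by $s^n$ is injective modulo $\hbar$, so $\cA/s^n\cA$ is free, with
reduction $A/t^nA$. The transition maps are onto, so the limit is free with
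reduction $\hat A$.

b) The Ore conditions were just checked. Ore localization is exact, so it turns
each of the three quotients $\hbar^i\cA/\hbar^{i+1}\cA\cong A$ into $S^{-1}A$.

c) Let $\cB$ be the image. A lift of an element of $\fk$ becomes divisible by
$\hbar$ in $\cA[b^{-1}]$. Since $\fk=\fk^3$, every element of $\fk$ therefore has
a lift which maps to zero. So $\cB/\hbar\cB=A/\fk$. If $a\in\cB$ and
$\hbar^2a=0$, then $\bar a$ vanishes in $A[b^{-1}]$, hence in $A/\fk$. Thus
$\cB$ is free.
\end{proof}

From analysis we use Borel's lemma: given functions $f_j$ supported in a fixed
compact set, a suitable sum $\sum_j t^j\chi_j(t)f_j$, with cutoff functions
$\chi_j$, is smooth and has Taylor series $\sum t^jf_j$. We also use Tougeron's
lemma \cite[Ch.~V, Lemme 2.4]{To}: if $f_0,f_1,\dots$ are smooth functions on an
open subset of $\RR^n$, all flat on a closed set $Z$, then $f_j=\varphi f_j'$,
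where $\varphi$ and the $f'_j$ are smooth and flat on $Z$, and $\varphi>0$
outside $Z$.

\section{A characteristic class of formal symplectomorphisms}\label{class}

We begin with some group theory. Let $\cO=\CC[[X^1,\dots,X^{2m}]]$ be the
Poisson algebra of formal functions on $V$, in Darboux coordinates with
$\{X^1,X^2\}=1$, and let $\m$ be its maximal ideal. Let $G$ be the group of real
formal symplectomorphisms of $(V,0)$, viewed as a discrete group of
automorphisms of $\cO$. Every element of $G$ can be written as
$\ell\circ\exp\{H,\cdot\}$ with $\ell\in Sp(V)$ and $H\in\m^3$ real. For $k\ge3$
let $G_k$ be the normal subgroup of elements $\exp\{H,\cdot\}$ with $H\in \m^k$.
These are the elements that act trivially on $\cO/\m^{k-1}$. The quotient
$G_k/G_{k+1}$ is the space $S^k$ of real homogeneous polynomials of degree $k$.
We have $[G_j,G_k]\subset G_{j+k-2}$, and the group commutator induces the
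Poisson bracket on these quotients.

Let $\cD$ be the space of linear functionals on $\cO$ that vanish on constants and
on some power of $\m$. It is a $G$-module by $(gT)(f)=T(g^{-1}f)$. For $T\in\cD$
put
$$\partial T(f,h)=T(fh)-f(0)T(h)-h(0)T(f).$$
The kernel of $\partial$ is the space $V_\CC$ of tangent vectors at the origin, on
which $G$ acts through $Sp(V)$.

\begin{lemma}\label{rigid}
Let $k\ge3$. Any homomorphism $u\colon G_k\to V_\CC$ with $u(ghg^{-1})=g\,u(h)$ for
all $g\in G$, $h\in G_k$ is zero. Moreover $H^1(G,V_\CC)=0$.
\end{lemma}
\begin{proof}
Choose $c_1,\dots,c_r\in G_3$ whose classes form a basis of $S^3$. We claim that
every $h\in G_{k+1}$ equals $\prod_i[c_i,h_i]$ for some $h_i\in G_k$. Suppose this
equation holds modulo $G_{j+1}$ for some $j\ge k$. Multiplying the $h_i$ by
elements of $G_j$ changes the product, modulo $G_{j+2}$, by an arbitrary element
of $\{S^3,S^j\}$. This space is all of $S^{j+1}$, because $S^{j+1}$ is an
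irreducible $Sp(V)$-module. So the equation can be solved modulo $G_{j+2}$, and
the claim follows by passing to the limit.

As $G_3$ acts trivially on $V_\CC$, $u$ kills each $[c_i,h_i]$. Hence $u$ factors
through an additive equivariant map on $S^k$. Given a real linear form $l$, take
$g\in Sp(V)$ with $gl=2l$ and eigenvalues among $2,1,\frac12$. Then
$g\,u(l^k)=2^ku(l^k)$, so $u(l^k)=0$. The powers $l^k$ generate the group $S^k$,
so $u=0$.

A $1$-cocycle $G\to V_\CC$ restricts to an equivariant homomorphism on $G_3$, and
therefore comes from $Sp(V)$. Finally $H^1(Sp(V),V_\CC)=0$, because the central
element $-1$ acts by $-1$.
\end{proof}

Now consider the second order term of the Moyal product at the origin,
$$Q(f,h)=\sum\pi^{ij}\pi^{kl}\,\partial_i\partial_kf(0)\,\partial_j\partial_lh(0).$$
It is invariant under $Sp(V)$ and $G_4$. Define $g_1\in G_3$ and $g_2\in G_4$ by
$$g_1^{-1}f=f(X^1,X^2+(X^1)^2,X^3,\dots),\qquad
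g_2^{-1}f=f(X^1+(X^2)^3,X^2,X^3,\dots),$$
and let $T_1(f)=\frac23\partial_2^3f(0)$. The only second derivative at the origin
changed by $g_1^{-1}$ is $\partial_1^2f$, which increases by $2\partial_2f$. Hence
$(g_1Q-Q)(f,h)=2(\partial_2f\,\partial_2^2h+\partial_2^2f\,\partial_2h)(0)$.
Together with the chain rule for $g_2$ this gives
\begin{equation}\label{T1}
g_1Q-Q=\partial T_1,\qquad (g_2T_1-T_1)(f)=4\,\partial_1f(0).
\end{equation}
The elements $g$ with $gQ-Q\in\partial\cD$ form a subgroup. It contains $Sp(V)$,
$G_4$ and $g_1$, and so it is all of $G$, because cubes generate $S^3$. Thus
$g\mapsto gQ-Q$ is a $1$-cocycle with values in $\partial\cD$. We define
$$\kappa\in H^2(G,V_\CC)$$
as its image under the connecting map of
$0\to V_\CC\to\cD\to\partial\cD\to0$.

\begin{prop}\label{kappa}
The class $\kappa$ is non-zero.
\end{prop}
\begin{proof}
Otherwise there are $T_g\in\cD$ with $\partial T_g=gQ-Q$ and $T_{gh}=T_g+gT_h$.
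Each $T_g$ vanishes on $\m^4$, since $gQ-Q$ vanishes on $\m^3\times\m$. So $T_g$ is
fixed by $G_5$. For $h\in G_4$ we have $T_h\in V_\CC$. For $h\in G_5$ it follows that
$$T_{ghg^{-1}}=T_g+gT_h+gT_{g^{-1}}=gT_h.$$
By Lemma \ref{rigid}, $T$ vanishes on $G_5$. As $g_1$ and $g_2$ commute modulo
$G_5$, we get
$$T_{g_1}+g_1T_{g_2}=T_{g_2}+g_2T_{g_1}.$$
Now $T_{g_2}$ and $T_{g_1}-T_1$ lie in $V_\CC$, where $g_1$ and $g_2$ act trivially.
Hence $g_2T_1=T_1$, contradicting \eqref{T1}.
\end{proof}

Next we pass from $G$ to a finite complex. A flat $G$-bundle on a simplicial
complex $K$ is given by elements $g_{uv}\in G$, for vertices $u,v$ of a common
simplex, such that $g_{uv}g_{vw}=g_{uw}$ within each simplex. It defines a local
system $\cV$ with fiber $V_\CC$, and $\kappa$ pulls back to $H^2(K,\cV)$.
Explicitly, order the vertices and choose for each edge a functional $T_{uv}$ with
\begin{equation}\label{Tuv}
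\partial T_{uv}=g_{uv}Q-Q.
\end{equation}
Then $\kappa$ is represented by
$(\delta T)_{uvw}=g_{uv}T_{vw}-T_{uw}+T_{uv}\in V_\CC$.

\begin{prop}\label{complex}
There is a finite two-dimensional simplicial complex $K$, with a flat $G$-bundle
and a subcomplex $K_0$, such that
\begin{itemize}
\item[a)] the restriction of $\kappa$ to $K_0$ is non-zero,
\item[b)] the restriction map $H^1(K,\cV)\to H^1(K_0,\cV)$ is zero,
\item[c)] every simplex lies in a triangle, and every vertex has connected link,
\item[d)] the vertices are colored by $1,2,3$ so that adjacent vertices have
different colors.
\end{itemize}
\end{prop}
\begin{proof}
Realize $BG$ as a simplicial complex. Cohomology with coefficients in $\cV$ is
dual to homology with coefficients in $\cV^*$. By Prop.~\ref{kappa} some
$2$-cycle pairs non-trivially with $\kappa$, and its support $K_0'$ is finite. By
Lemma \ref{rigid}, $H_1(BG,\cV^*)=0$. So the finite dimensional space
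$H_1(K'_0,\cV^*)$ maps to zero in the homology of some finite subcomplex
$K'\supset K_0'$. The pair $(K',K_0')$ satisfies a) and b).

Embed $K'$ in a Euclidean space of dimension at least three and replace it by a
triangulated regular neighborhood. Then pass to $2$-skeleta, and finally to
barycentric subdivisions. These steps preserve a) and b). Coloring each
barycenter according to the dimension of its simplex gives d). Every simplex lies
in a triangle, because the neighborhood is a manifold. The link of a vertex is a
hexagon, a complete bipartite graph, or the subdivided $1$-skeleton of a sphere or
ball of dimension at least two, so c) holds.
\end{proof}

\section{Non-existence of quantizations over a simplicial cone}\label{cone}

Fix $K$, $K_0$ and $g_{uv}$ as in Prop.~\ref{complex}, and order the vertices of
each simplex by color. The letters $\tau,e,\sigma$ denote a simplex, an edge and a
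triangle of $K$. If $\tau\cup\tau'$ is a simplex, $g_{\tau\tau'}$ stands for
$g_{vv'}$, where $v$ and $v'$ are the first vertices of $\tau$ and $\tau'$.

To make $G$ act on smooth functions we introduce a formal parameter $t$. For
$g\in G$ the substitution $x^i\mapsto t^{-1}(gX^i)(tx)$ is a power series in $t$
with polynomial coefficients, and is linear at $t=0$. By Taylor's formula it
defines a Poisson automorphism $g^t$ of $C^\infty(V)[[t]]$, and $g\mapsto g^t$ is
a homomorphism. If $g=\ell\circ\exp\{H,\cdot\}$, then
\begin{equation}\label{gt}
g^t=\ell\circ\exp\{t^{-2}H(tx),\cdot\}.
\end{equation}

Assign a coordinate $z_v$ to each vertex. For a set $\rho$ of vertices put
$z_\rho=\prod_{v\in\rho}z_v$, and let $[0,1]^\rho$ be the unit cube on which all
other coordinates vanish. Let $\Gamma_\tau$ be the union of the cubes
$[0,1]^\sigma$ with $\sigma\supset\tau$. A function on $\Gamma_\tau$ is called
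smooth if it is smooth on each cube. We set
\begin{align*}
R_\tau&=C^\infty(\Gamma_\tau)[[t]]\,[t^{-1},z_\tau^{-1}],\\
B_\tau&=\Big(\varinjlim_{r\to0}C^\infty(\Gamma_\tau\times\BB_r)[[t]]\Big)[t^{-1},z_\tau^{-1}].
\end{align*}
The bracket in the variable $x\in V$ makes $B_\tau$ a Poisson algebra. For
$\tau\subset\tau'$ we define $B_\tau\to B_{\tau'}$ by restricting to
$\Gamma_{\tau'}$ and applying $g^t_{\tau'\tau}$. These \emph{restriction maps} are
Poisson and compatible with composition.

Setting $x=0$ gives homomorphisms $B_\tau\to R_\tau$, $f\mapsto f(0)$, which commute
with restriction. Let $I_\tau$ be the kernel. For $v\in\tau$ let
$X_v^i\in B_\tau$ be the restriction of $tx^i\in B_v$. These elements generate
$I_\tau$, and they satisfy only the obvious relations:
\begin{equation}\label{koszul}
\sum_iX_v^ia_i=0\quad\Longrightarrow\quad a_i=\sum_jX_v^jb_{ij}
\ \text{ with }\ b_{ij}=-b_{ji}.
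\end{equation}
Indeed, after applying the automorphism $g^t_{v\tau}$ and dividing by $t$, we may
replace $X^i_v$ by $x^i$. Then the first claim is Hadamard's lemma, and for the
second one takes $b_{ij}(x)=\int_0^1s(\partial_ja_i-\partial_ia_j)(sx)\,ds$.

Taylor expansion in the $X_v^i$ gives homomorphisms
$j_v\colon B_\tau\to R_\tau[[X]]$ with $j_vX_v^i=X^i$, and
\begin{equation}\label{taylor}
j_u=g_{uv}\,j_v,\qquad j_v\{f,h\}=t^2\{j_vf,j_vh\}.
\end{equation}
Composition with $j_v$ identifies $R_\tau\otimes V_\CC$ with
$\Hom_{B_\tau}(I_\tau,R_\tau)$, and changing $v$ to $u$ acts by $g_{uv}$. Using
restriction maps we obtain a \v Cech complex
$$\check C^k=\bigoplus_{\dim\tau=k}\Hom_{B_\tau}(I_\tau,R_\tau)
=\bigoplus_{\dim\tau=k}R_\tau\otimes\cV_\tau .$$

\begin{lemma}\label{cech}
The complex $\check C^\bullet$ is the direct sum of $\CC((t))\otimes C^\bullet(K,\cV)$
and a complex with $H^1=0$. The projection to the first summand acts on each
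simplex separately.
\end{lemma}
\begin{proof}
For disjoint sets of vertices $\nu,\rho$, let $R^{\nu,\rho}$ be the space of finite
sums $\sum_n z^{-n}f_n$, where $n$ runs over multi-indices whose set of positive
entries is exactly $\nu$, and $f_n\in z_\rho\, C^\infty([0,1]^\rho)((t))$. Taylor's
formula with remainder, applied to each variable $z_v$ at $0$, gives
$$R_\tau=\bigoplus_{\nu\subset\tau,\ \tau\cup\rho\in K}R^{\nu,\rho}.$$
Restriction to $\tau'$ is the identity on the summands with $\tau'\cup\rho\in K$ and
kills the others. So $\check C^\bullet=\bigoplus R^{\nu,\rho}\otimes C^\bullet_{\nu,\rho}$,
where $C^\bullet_{\nu,\rho}$ consists of $\cV$-valued cochains on the simplices $\tau$
with $\nu\subset\tau$ and $\tau\cup\rho\in K$. For $\nu=\rho=\emptyset$ this is the
first summand in the statement. In all other cases these simplices lie in the
closed star of a vertex, where $\cV$ is trivial, and we claim that $H^1=0$.

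If $\rho$ contains a vertex $w$, then $w\notin\nu$, and coning with $w$ is a
contracting homotopy in positive degrees. Now let $\rho=\emptyset$. If $\nu$ is a
vertex, a $1$-cocycle is a locally constant function on its link. It is constant by
Prop.~\ref{complex} c), hence exact. If $\nu$ is an edge, a $1$-cocycle vanishes
because $\nu$ lies in a triangle. If $\nu$ is a triangle there are no
$1$-cochains.
\end{proof}

\begin{thm}\label{noquant}
There is no family of $2$-quantizations $\cB_\tau$ of the algebras $B_\tau$ with
homomorphisms $\cB_\tau\to\cB_{\tau'}$ that lift the restriction maps and are
compatible with composition.
\end{thm}
\begin{proof}
Suppose there is one. For each vertex $v$ choose lifts $\hat X_v^i\in\cB_v$ of
$X_v^i$, and for $\tau\ni v$ put
$$L_v=\sum_i\hat X_v^i\circ\cB_\tau,\qquad J_v=L_v+\hbar^2\cB_\tau.$$
Both reduce to $I_\tau$ modulo $\hbar$, and $J_v\circ\cB_\tau\subset J_v$ by
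\eqref{jordan}. All constructions below commute with restriction, so we omit $\tau$
from the notation.

\emph{Step 1: $L_v\cap\hbar\cB=\hbar L_v$.} Suppose $\sum\hat X_v^i\circ a_i$ is
divisible by $\hbar$. By \eqref{koszul} we can write
$a_i=\sum_j\hat X_v^j\circ b_{ij}+\hbar a_i'$ with $b_{ij}=-b_{ji}$. By \eqref{jordan},
$$\sum_{i,j}\hat X_v^i\circ(\hat X_v^j\circ b_{ij})
=\sum_{i,j}(\hat X_v^i\circ\hat X_v^j)\circ b_{ij}
-\frac{\hbar^2}4\sum_{i,j}\{X_v^j,\{X_v^i,\bar b_{ij}\}\}.$$
Both sums on the right vanish by skew-symmetry, since the operators
$\{X_v^i,\cdot\}$ commute. So $\sum\hat X_v^i\circ a_i=\hbar\sum\hat X_v^i\circ a_i'$,
as claimed. Applying this twice gives $L_v\cap\hbar^2\cB=\hbar^2L_v$. We also get
$J_v\cap\hbar\cB=\hbar L_v+\hbar^2\cB$.

\emph{Step 2: we may assume that $J_u=J_v$ over all simplices of $K_0$.} Given
$f\in I$, choose lifts $f_u\in J_u$ and $f_v\in J_v$, and write $f_v-f_u=\hbar c$. By
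Step 1, $\xi_{uv}(f):=\bar c(0)$ does not depend on the choices. The map
$\xi_{uv}\colon I\to R$ is $B$-linear, and it vanishes iff $J_u=J_v$. Clearly $\xi$ is
a cocycle in $\check C^1$. Adding multiples of $\hbar$ to the $\hat X_v^i$ changes $\xi$
by an arbitrary coboundary. By Lemma \ref{cech} we can thus move $\xi$ into
$\CC((t))\otimes C^1(K,\cV)$, and by Prop.~\ref{complex} b) we can then make it
vanish on the edges of $K_0$. From now on we work over simplices of $K_0$ and
write $J$ for $J_v$.

\emph{Step 3: the second order term.} Since $L_v\cap\hbar^2\cB=\hbar^2L_v$, there is a
well-defined linear map
$$\mu_v\colon J\to R,\qquad \mu_v(l+\hbar^2c)=\bar c(0)\quad(l\in L_v,\ c\in\cB).$$
Let $f=\sum\hat X_v^i\circ a_i+\hbar^2c\in J$ and $h\in\cB$. By \eqref{jordan},
$$f\circ h=\sum_i\hat X_v^i\circ(a_i\circ h)
+\hbar^2\Big(\bar c\bar h+\frac14\sum_i\{\bar a_i,\{X_v^i,\bar h\}\}\Big).$$
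In the coordinates $X_v$ the last sum equals
$t^4\sum\pi^{ij}\pi^{kl}\partial_k\bar a_i\,\partial_j\partial_l\bar h$, and
$\partial_i\partial_k\bar f=\partial_k\bar a_i+\partial_i\bar a_k$ at the origin.
Therefore
\begin{equation}\label{mu}
\mu_v(f\circ h)=\mu_v(f)\,\bar h(0)+\frac{t^4}8\,Q(j_v\bar f,j_v\bar h).
\end{equation}

\emph{Step 4: conclusion.} The difference $\mu_v-\mu_u$ vanishes on $\hbar^2\cB$ and on
$\hbar J=\hbar L_u=\hbar L_v$, hence on $J\cap\hbar\cB$. So it is a map $I\to R$. With
$T_{uv}$ as in \eqref{Tuv}, put
$$\eta_{uv}=\mu_v-\mu_u-\frac{t^4}8\,T_{uv}\,j_u\ \colon\ I\to R.$$
By \eqref{taylor} we have
$\partial T_{uv}(j_uf,j_uh)=Q(j_vf,j_vh)-Q(j_uf,j_uh)$. Together with \eqref{mu}
this gives $\eta_{uv}(fh)=\eta_{uv}(f)h(0)$ for $f\in I$, $h\in B$. So $\eta$ is a
\v Cech cochain on the edges of $K_0$. The terms $\mu_v-\mu_u$ cancel around each
triangle, and hence $\delta\eta=-\frac{t^4}8\,\delta T$ on $K_0$. Apply the projection of
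Lemma \ref{cech} and take the coefficient of $t^4$. We find that $\delta T$ is a
coboundary in $C^\bullet(K_0,\cV)$, contradicting Prop.~\ref{complex} a).
\end{proof}

\section{Realization of the cone by formal first integrals}\label{formal}

In this section we obtain all the algebras $B_\tau$ from the common first integrals
of countably many $t$-dependent Hamiltonians on the symplectic vector space
$$W=\RR^2\times\RR^2\times\RR^2\times V.$$
The $i$-th plane is reserved for the vertices of color $i$.

\subsection{Cells and tubes}
Consider the smooth function on the plane
$$z(q,p)=\begin{cases}3(1-q^2-p^2)\,e^{-1/(1-q)}& q<1,\\ 0& q\ge1.\end{cases}$$
It is positive exactly on the open unit disc. There $\log z$ is strictly concave,
and $z(0,0)>1$. So the level sets $\{z=s\}$, $0<s\le1$, are regular connected closed
curves. The closure $D$ of their union is an annulus, which meets the half-plane
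$q\ge1$ only at the point $(1,0)$. The function $z$ is flat at this point. At the
opposite point $(-1,0)$ it is regular, and it maps a segment of the $q$-axis
starting there diffeomorphically onto $[0,1]$. Restricting to this segment we see:
\begin{equation}\label{annulus}
\begin{minipage}{0.85\textwidth}
a smooth function on the plane which Poisson commutes with $z$ in the interior of
$D$ agrees on $D$ with $F\circ z$, for a unique $F\in C^\infty([0,1])$.
\end{minipage}
\end{equation}
Number the vertices of $K$ by distinct positive integers $n_v$. Translating $z$, $D$
and $(1,0)$ by $(0,5n_v)$ we obtain a function $z_v$, an annulus $D_v$ and a point
$o_v$, all in the plane of the color of $v$. Let $E=[1,2]\times[0,5+5\max n_v]$. This
rectangle touches each $D_v$ at $o_v$, and $z_v$ vanishes on it.

For a triangle $\sigma=\{v_1,v_2,v_3\}$ put
$$Y_\sigma=D_{v_1}\times D_{v_2}\times D_{v_3}\times\BB_2,\qquad \Psi_\sigma=\mathrm{id}.$$
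For an edge $e$ define $Y_e$ in the same way, with $E$ in the plane of the color
missing from $e$. We now twist $Y_e$ by a smooth family $\Psi_e(t)$ of
symplectomorphisms of $W$, in order to build in the cocycle $g$. Pullback by such a
family acts on $C^\infty(W)[[t]]$ through Taylor expansion in $t$.

For each $\sigma\supset e$ there is a smooth family $\psi_{e\sigma}(t)$ of
symplectomorphisms of $V$ such that $\psi_{e\sigma}^*f=g^t_{e\sigma}f$ on $\BB_2$ for
all $f$. To get it, cut off the series $t^{-2}H(tx)$ of \eqref{gt} outside a large
ball, sum it by Borel's lemma, and use the resulting Hamiltonian flow. Since $Sp(V)$
is connected, $\psi_{e\sigma}(t)$ is isotopic to the identity through
symplectomorphisms, smoothly in $t$.

Let $(q,p)$ be the coordinates on the plane of the missing color. Choose a smooth
family $\varphi_{p,t}$ of symplectomorphisms of $V$ and a smooth function $c(p)$ such
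that, for each vertex $v$ of this color and $|p-5n_v|\le2$,
$$(\varphi_{p,t},\,c(p))=\begin{cases}(\psi_{e\sigma}(t),\,0)&\text{if }\sigma=e\cup\{v\}\text{ is a triangle of }K,\\
(\mathrm{id},\,1)&\text{otherwise.}\end{cases}$$
Let $h_{p,t}$ be the Hamiltonian generating the isotopy $p\mapsto\varphi_{p,t}$,
normalized by $h_{p,t}(0)=0$. It vanishes on the intervals above. Define
$$\Psi_e(t)(q,p,x)=\big(q+c(p)+h_{p,t}(\varphi_{p,t}x),\ p,\ \varphi_{p,t}x\big),$$
and let $\Psi_e(t)$ be the identity on the other two planes. This map is symplectic,
because $(p,x)\mapsto\varphi_{p,t}x$ pulls $\omega_V$ back to
$\omega_V+dp\wedge d(h_{p,t}\circ\varphi_{p,t})$.

For $\tau$ a triangle or an edge put $Z_\tau=\Psi_\tau(0)(Y_\tau)$. We call these
compact sets \emph{cells} and \emph{tubes} respectively, and denote their union by
$Z$. Each of them is the closure of its interior.

\begin{lemma}\label{meet}
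Suppose a point lies in at least two of the sets $Z_\tau$. Then there is a triangle
$\sigma$ such that all these $\tau$ are contained in $\sigma$. If the point lies in
$Z_e$ and $\sigma=e\cup\{v\}$, its component in the plane of $v$ is $o_v$.
\end{lemma}
\begin{proof}
Annuli of the same color are disjoint. So the simplices in question agree in the
colors they share, and together they consist of three vertices $v_1,v_2,v_3$. The
components of the point lie in the $D_{v_i}$. By the choice of $c$, if a point of
$Z_e$ has its component of the missing color in $D_v$, then $e\cup\{v\}$ is a triangle
and this component is $o_v$.
\end{proof}

\subsection{The algebra of formal first integrals}
For each $D_v$ choose countably many functions $\beta\circ z_v$ with
$\beta\in C_c^\infty((0,1))$, such that near any interior point of $D_v$ one of them
equals $1$ and another equals $z_v$. For $E$ choose countably many functions
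supported in its interior, such that near any interior point they include $1$, $q$
and $p$. Fix a function $\chi$ on $V$ which is supported in $\BB_2$ and equals $1$ on
$\BB_1$. The \emph{Hamiltonians of $Y_\tau$} are the products $H=h_1h_2h_3\chi$, where
$h_i$ is one of the functions chosen for the $i$-th factor of $Y_\tau$. They are real
and supported in $Y_\tau$.

Let $W_0\subset W$ be an open ball about the origin containing all
$\Psi_\tau(t)(Y_\tau)$, $|t|\le1$. Define the Poisson algebra
$$\cF=\{f\in C^\infty(W_0)[[t]]:\ \{\Psi_\tau^*f,H\}=0
\text{ for all $\tau$ and all Hamiltonians $H$ of $Y_\tau$}\}.$$
Let $\cF_c\subset\cF$ be the ideal of series whose coefficients are supported in a
common compact subset of $W_0$. Fix $r_0>0$ such that the linear parts of all $g_{uv}$
map $\BB_{r_0}$ into the interior of $\BB_1$.

\begin{lemma}\label{restrict}
There are Poisson homomorphisms $r_\tau\colon\cF\to B_\tau$, for all simplices $\tau$,
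which are compatible with the restriction maps. If
$h\in C^\infty(\Gamma_\tau\times V)[[t]]$ is supported in $\Gamma_\tau\times\BB_{r_0}$,
then $z_\tau h\in r_\tau(\cF_c)$.
\end{lemma}
\begin{proof}
Let $f\in\cF$ and let $\tau$ be a triangle or an edge. In the interior of
$Y_\tau\cap\{|x|\le1\}$ the series $\Psi_\tau^*f$ commutes with $z_v$ for $v\in\tau$,
and, if $\tau$ is an edge, with both coordinates on $E$. By \eqref{annulus}, on this
set
\begin{equation}\label{ftau}
\Psi_\tau^*f=f_\tau\big((z_v)_{v\in\tau},x\big)
\end{equation}
for a unique $f_\tau\in C^\infty([0,1]^\tau\times\BB_1)[[t]]$. For $\sigma=e\cup\{v\}$ we
compare the two expressions at points whose component in the plane of $v$ is $o_v$.
There $z_v=0$ and $\Psi_e=\mathrm{id}\times\psi_{e\sigma}$, so for $|x|\le r_0$
\begin{equation}\label{glue}
f_e=g^t_{e\sigma}\,f_\sigma|_{[0,1]^e}.
\end{equation}
For any simplex $\tau$ define $r_\tau f$ on the cube $[0,1]^\sigma\subset\Gamma_\tau$ to be
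$g^t_{\tau\sigma}f_\sigma$. By \eqref{glue} these definitions agree for two triangles
that share an edge. Since links are connected, they then also agree for two
triangles that share only a vertex. The map $r_\tau$ is Poisson because the $z_v$,
$v\in\sigma$, commute with each other and with functions of $x$. Compatibility with
restriction is the cocycle condition.

Now let $h$ be given. For a triangle or edge $\tau'$, let $f_{\tau'}$ be the restriction
of $g^t_{\tau'\tau}(z_\tau h)$ to $[0,1]^{\tau'}\times V$ if $\tau'\supset\tau$, and zero
otherwise. These series satisfy \eqref{glue} for all $x$, and are supported in
$|x|<1$. We look for a series $f$ satisfying \eqref{ftau} on all of each $Y_{\tau'}$.
Extend the $f_{\tau'}$ smoothly to all real values of the $z_v$. Near a point which lies
in only one $Z_{\tau'}$, equation \eqref{ftau} itself defines a solution. Near any other
point of $Z$, take $\sigma$ as in Lemma \ref{meet} and use
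$f_\sigma(z_{v_1},z_{v_2},z_{v_3},x)$. This also solves the equation for each tube
$Z_e$ through the point, by \eqref{glue}: nearby
$\Psi_e=\mathrm{id}\times\psi_{e\sigma}$, and the remaining $z_v$ vanishes on $E$. A
partition of unity gives a global solution with compact support in $W_0$. It lies in
$\cF_c$, because $\chi=1$ on the supports of the $f_{\tau'}$, and $r_\tau f=z_\tau h$.
\end{proof}

The elements of $\cF$ are unconstrained outside $Z$. Lemma \ref{ops} c) allows us to
discard this part.

\begin{prop}\label{hat}
Let $\hat A$ be a Poisson algebra with a Poisson homomorphism $r\colon\hat A\to\cF$
whose image contains $t$. Suppose that $\hat A$ contains $\cF_c$ as an ideal, on which
$r$ is the inclusion. Then $\hat A$ has no $2$-quantization.
\end{prop}
\begin{proof}
Let $S_\tau\subset\hat A$ be the set of elements whose image under $r_\tau r$ is
invertible in $B_\tau$. It contains a preimage of $t$. It also contains the element
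$a\in\cF_c$ constructed in Lemma \ref{restrict} from any cutoff function $h(x)$ equal
to $1$ near the origin, since $r_\tau a=z_\tau$. By the same lemma
$S_\tau^{-1}\hat A\to B_\tau$ is onto. Let $\fk_\tau$ be its kernel.

Let $\fz\subset C^\infty(W_0)[[t]]$ consist of the compactly supported series whose
coefficients vanish on $Z$. These coefficients are flat on $Z$, so $\fz\subset\cF_c$,
and $\fz=\fz^2$ by Tougeron's lemma. We claim that $\fk_\tau=S_\tau^{-1}\fz$. Clearly
$r_\tau\fz=0$. Conversely let $f\in\hat A$ map to zero in $B_\tau$, and take $a$ as above
with $h$ of sufficiently small support. Then $af\in\cF_c$, and $\Psi_{\tau'}^*(af)$
vanishes on $Y_{\tau'}$ for every triangle or edge $\tau'$. Indeed, if
$\tau'\not\supset\tau$ the factor $\Psi^*_{\tau'}a$ vanishes there, and if
$\tau'\supset\tau$ the other factor vanishes for small $x$. By induction on the power of
$t$, all coefficients of $af$ vanish on $Z_{\tau'}$. So $af\in\fz$, which proves the
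claim. In particular $\fk_\tau=\fk_\tau^2$.

Take a smooth function $\beta$ on $\RR$ that is positive on $(0,1)$ and zero
elsewhere, and a cutoff function $h(x)$ as above. Put
$$b=h(x)\sum_\sigma\prod_{v\in\sigma}\beta(z_v).$$
This function is supported in the cells and is flat on the tubes, so $b\in\cF_c$ and
$b\fz=0$. Its image in $B_\tau$ is not a zero divisor. Hence $\fk_\tau$ is the kernel of
$S_\tau^{-1}\hat A\to S_\tau^{-1}\hat A[b^{-1}]$.

Suppose now that $\cA$ is a $2$-quantization of $\hat A$. By Lemma \ref{ops} b) and c),
the image $\cB_\tau$ of $S_\tau^{-1}\cA$ in $S_\tau^{-1}\cA[b^{-1}]$ is a $2$-quantization of
$B_\tau$. For $\tau\subset\tau'$ we have $S_\tau\subset S_{\tau'}$, and the universal
property of rings of fractions gives compatible homomorphisms
$\cB_\tau\to\cB_{\tau'}$ lifting the restriction maps. This contradicts
Thm.~\ref{noquant}.
\end{proof}

\section{Existence of Hamiltonians with non-quantizable first integrals}\label{dyn}

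It remains to replace countably many Hamiltonians by a single one. We turn $t$ into
an action variable and let the Hamiltonians act on disjoint intervals of $t$
accumulating at zero.

\begin{proof}[Proof of Thm.~\ref{ham}]
Write $\dim M=2m+8$. Multiplying the symplectic form by a constant only rescales
$\hbar$ and $\lambda$. So by Darboux's theorem we may assume that $U$ contains the
closure of $2W_0\times\{\zeta\in\CC:|\zeta|<2\}$. Let $t=\frac12|\zeta|^2-1$ and
$\theta=\arg\zeta$ be action-angle coordinates on the last factor.

Let $\chi_0\in C_c^\infty(2W_0)$ be equal to $1$ on $W_0$. Take a sequence $H_k(w,t)$,
$k\ge2$, consisting of $\chi_0$ and the functions $H\circ\Psi_\tau(t)^{-1}$, for $H$ a
Hamiltonian of $Y_\tau$, in which each of them occurs infinitely often. With $\beta$
as in the proof of Prop.~\ref{hat}, put
$$\cH=\sum_{k\ge2}\beta_k(t)\,H_k(w,t),\qquad \beta_k(t)=\epsilon_k\,\beta(4^kt-1),$$
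where the $\epsilon_k>0$ decrease so fast that $\cH$ is smooth. The supports
$[t_k,2t_k]$ of the $\beta_k$, where $t_k=4^{-k}$, are disjoint. Over such an interval
$\phi^\lambda$ preserves $t$, acts on $w$ by the flow of $H_k(\cdot,t)$ for time
$\lambda\beta_k(t)$, and shifts $\theta$ by a function of $(w,t)$.

Let $A$ be one of the algebras in the statement. Extend $t$ from the closure of
$2W_0\times\{|t|\le\frac12\}$ to a smooth function on $M$ with $0$ as a regular value.
It commutes with $\cH$, so $t\in A$. It is not a zero divisor, and
$A\cap t^nC^\infty(M)=t^nA$. Hence $\hat A=\varprojlim A/t^nA$ is a subalgebra of the
algebra of infinite jets along the hypersurface $\{t=0\}$. By Lemma \ref{ops} a) it
suffices to check that $\hat A$ satisfies the assumptions of Prop.~\ref{hat}, with $r$
given by Taylor expansion in $t$ along $W_0\times S^1$.

\emph{The map $r$ takes values in $\cF$.} Let $f\in A$, so that
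$f\circ\phi^\lambda=f$ for some $\lambda\neq0$. If $H_k=\chi_0$, then over $W_0$ the map
$\phi^\lambda$ is the rotation of $\theta$ by $\pm\lambda\beta_k'(t)$. This angle takes
non-zero values tending to $0$ as $t$ decreases to $t_k$. Hence $\partial_\theta f=0$ at
$t=t_k$. As this holds for infinitely many $k$, the function $\partial_\theta f$ is flat
along $W_0\times S^1$. So $f$ has there the same Taylor series as its average
$\bar f(w,t)$ over $\theta$.

For every $k$, the function $\bar f(\cdot,t)$ is invariant under the flow of
$H_k(\cdot,t)$ for time $\lambda\beta_k(t)$. Letting $t$ decrease to $t_k$ we get
$\{\bar f,H_k\}=0$ at $t=t_k$. Each Hamiltonian occurs infinitely often, so the Taylor
series of $\bar f$ lies in $\cF$. By $t$-adic continuity $r(\hat A)\subset\cF$. The map
$r$ is Poisson because these series do not depend on $\theta$.

\emph{The algebra $\hat A$ contains $\cF_c$.} Let $f\in\cF_c$, regarded as a jet along
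$\{t=0\}$ by extension by zero. For each triangle or edge $\tau$, the coefficients of
$\Psi_\tau^*f$ commute with the Hamiltonians of $Y_\tau$, and so does their Borel sum.
Composing this sum with $\Psi_\tau(t)^{-1}$ gives a smooth function $f^\tau(w,t)$ with
Taylor series $f$, which commutes with $H\circ\Psi_\tau(t)^{-1}$ for all Hamiltonians
$H$ of $Y_\tau$. Let $f^0$ be a Borel sum of $f$ itself. After multiplying by a cutoff
function of $t$, all these functions have compact support in
$W_0\times\{|t|<\frac12\}$. Put $f^{(k)}=f^\tau$ if $H_k$ comes from $Y_\tau$, and
$f^{(k)}=f^0$ if $H_k=\chi_0$. Choose $\gamma\in C^\infty_c((\frac34,3))$ equal to $1$ on
$[1,2]$, and set
$$\tilde f=f^0+\sum_k\gamma(4^kt)\,(f^{(k)}-f^0).$$
The summands have disjoint supports. Only finitely many different functions
$f^{(k)}-f^0$ occur, and they are flat at $t=0$, while the $j$-th derivative of
$\gamma(4^kt)$ is $O(t^{-j})$ uniformly in $k$. So $\tilde f$ is smooth with Taylor
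series $f$. It is independent of $\theta$ and equals $f^{(k)}$ over $[t_k,2t_k]$.
Hence $\{\tilde f,\cH\}=0$ and $\tilde f\in A$.

Finally, $\cF_c$ is an ideal in $\hat A$, because $af=a\,r(f)$ for $a\in\cF_c$ and
$f\in\hat A$.
\end{proof}

\section{Deformation quantization of coisotropic submanifolds}\label{coiso}

We now return to coisotropic submanifolds $C$ of a symplectic manifold. The pullback
of the symplectic form to $C$ has constant rank, and its kernel is the characteristic
distribution. The bracket of two basic functions is computed on any local
transversal to the leaves, which is a symplectic manifold.

\begin{proof}[Proof of Thm.~\ref{main}]
a) The theorem of Langevin and Rosenberg \cite{LR} states that a fibration of a
compact manifold whose fiber has vanishing first real cohomology is structurally
stable: every sufficiently close foliation is topologically conjugate to it. If $C'$
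is close to $C$, then after identifying the two manifolds its characteristic
foliation is close to that of $C$. So its leaves are compact and have trivial
holonomy. The leaf space is then a symplectic manifold, and $\bas(C')$ is its
algebra of functions, which has a deformation quantization by \cite{DL}.

b) Choose a ball $U\subset M$ over which the bundle is trivial. By Gotay's
uniqueness theorem \cite{Go}, two coisotropic embeddings of a presymplectic manifold
have symplectomorphic neighborhoods. So we may identify a neighborhood of $C|_U$ in
$P$ with a neighborhood of $U\times\Lambda$ in $U\times T^*\Lambda$. Since
$H^1(\Lambda,\RR)\neq0$, there is a smooth map $\vartheta\colon\Lambda\to\RR/\ZZ$ which
is onto on fundamental groups. Take $\cH\in C_c^\infty(U)$ as in Thm.~\ref{ham}. For
small $\lambda$, let $C_\lambda$ be obtained from $C$ by replacing $U\times\Lambda$ with
$$\{(y,\ \lambda\cH(y)\,d\vartheta_l):\ y\in U,\ l\in\Lambda\}\subset U\times T^*\Lambda.$$
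The symplectic form pulls back to
$\omega_\lambda=\omega_M+\lambda\,d\vartheta\wedge d\cH$ on this graph.

Let $\tilde\Lambda$ be the connected infinite cyclic cover of $\Lambda$ on which
$\vartheta$ becomes real valued. The map
$$\Phi\colon U\times\tilde\Lambda\to U,\qquad \Phi(y,l)=\phi^{\lambda\vartheta(l)}(y),$$
is a surjective submersion with connected fibers, and $\Phi^*\omega_M=\omega_\lambda$.
Hence $\omega_\lambda$ has rank $\dim M$ everywhere, so $C_\lambda$ is coisotropic.
Its basic functions over $U$ are the functions $f\circ\Phi$ that are invariant under
the deck group, which means that $f\circ\phi^\lambda=f$. Away from the support of
$\cH$ nothing has changed. Thus there is an isomorphism of Poisson algebras
$$\bas(C_\lambda)\cong\{f\in C^\infty(M):f\circ\phi^\lambda=f\},$$
and Thm.~\ref{ham} applies.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{sphere}]
The characteristics of the unit sphere in $\RR^{2n}$ are the circles of the Hopf
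fibration over $\CC P^{n-1}$, which has dimension $2n-2\ge10$. Apply
Thm.~\ref{main} b). For small $\lambda$ the hypersurfaces $C_\lambda$ are strictly
convex.
\end{proof}

\begin{ep}
The product $S^{2(n-k)+1}\times(S^1)^{k-1}\subset\RR^{2n}$ is coisotropic of codimension
$k$ and fibers in tori over $\CC P^{n-k}$. So $\RR^{2n}$ contains compact coisotropic
submanifolds with non-quantizable algebra of basic functions in every codimension
$1\le k\le n-5$.
\end{ep}

\begin{ep}
The unit cotangent bundle of the round sphere $S^n$ fibers in circles over the
manifold of oriented great circles. Nearby hypersurfaces are unit cotangent bundles
of (possibly non-reversible) Finsler metrics. So for $n\ge6$ there are Finsler metrics
on $S^n$, arbitrarily close to the round one, such that the algebra of first
integrals of the geodesic flow on the unit cotangent bundle cannot be quantized.
\end{ep}

\begin{remark}
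A hypersurface $C$ as in Thm.~\ref{sphere} is in particular a pre-Poisson
submanifold. With the graph of its presymplectic form it is also a compact Dirac
manifold with characteristic distribution of rank one, whose admissible functions are
the basic ones. In both cases the relevant second cohomology vanishes for degree
reasons. So Theorems 6.2 and 8.5 of \cite{CZ} fail without the assumption on the
first cohomology. The full graded Poisson algebra $H^\bullet(N^*C)$, whose quantization
is also considered in \cite{CF2}, has no graded deformation quantization either, since
the part of degree zero would quantize $\bas(C)$.
\end{remark}

\end{document}
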